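# A Short Proof of Bounded Regret for Greedy Multiway Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta (2024) proved that a greedy Sum-of-Squares algorithm for multiway matching has any-time regret $O(1/\delta)$ under a smoothed general position gap $\delta$. The bound becomes $O((\log t)/\delta)$ if some basic configuration contains both a queueable and a nonqueueable resource. We give a short, self-contained proof of this theorem for the same algorithm, with all three kinds of resources and non-stationary arrivals. The algorithm greedily minimizes a Euclidean norm, and hence also the hyperbolic cosine of that norm. After one linear correction, the mean of the hyperbolic cosine obeys a contracting recursion, which gives both regret bounds at once. The constants are explicit, and linear in the smoothing window. We also give a short proof of the accompanying logarithmic lower bound.

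**Key words:** dynamic matching, Sum-of-Squares, general position gap, vector balancing, perturbed Lyapunov function

## 1. Introduction

**Problem Setup (informal):** Units of $n$ resource types arrive one at a time. A configuration $m$ is a set of types, and matching one unit of each of its types earns $r_m$. *Offline* resources are in stock from the start, *online-queueable* resources may wait after they arrive, and *online-nonqueueable* resources disappear unless used at once. We want the reward collected by each time $t$ to be close to the best reward obtainable in hindsight from the first $t$ arrivals.

**Static Planning Problem and General Position Gap:** Let $\mathcal M$ be the set of configurations, and $M_m\in\{0,1\}^n$ the incidence vector of $m$. The benchmark for a supply vector $a\ge0$ is

$$
\mathsf{OPT}(a)=\max\Big\{\sum_{m\in\mathcal M}r_mx_m\ :\ \sum_{m\in\mathcal M}x_mM_m=a,\ x\ge0\Big\}.
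$$

This is the static planning problem $\mathsf{SPP}(a)$. The general position gap (GPG) condition asks that one set $\mathcal M_+$ of configurations remain optimal when the arrival rates are perturbed.

**Sum-of-Squares algorithm:** Gupta's algorithm assigns every arrival to a configuration in $\mathcal M_+$ so as to minimize a sum of squared differences of queue lengths. Up to a constant factor this sum is $\|z\|^2$, for a vector $z$ of imbalances. The same decisions minimize every increasing function of $\|z\|$, so the analysis is free to choose one. We choose $\cosh(\eta\|z\|)$, whose first two derivatives are bounded by multiples of the function itself. Every error term, including the one caused by non-stationarity, is then a small multiple of the potential and is absorbed by the drift.

**Prior Work:** The model, the algorithm and the two theorems are due to Gupta (2024), who builds on the bin packing analysis of Csirik et al. (2006). Gupta's proof is the only earlier proof of the upper bound that we know of. It compares the algorithm with a randomized policy, a hybrid policy, and a third policy that replays the hybrid's actions with type-dependent delays. An amortization account, which includes a sliding maximum of past potentials, pays for the delays. The resulting process is dominated in increasing convex order by a reflected random walk, whose stationary law and excursions give the two bounds.

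Kerimov et al. (2024) identified the inverse gap as the optimal order of regret when all resources can wait. Later work studies other policies. These include primal-dual policies (Wei et al. 2023, He et al. 2025), static priorities for two-way matching (Kerimov et al. 2025), and a first-order policy for terminal regret in resource allocation (Li and Zhang 2026). Nguyen and Bušić (2026) use a related imbalance potential to study stability.

Our tools are classical:

- Hyperbolic cosine potentials are standard in vector balancing (Spencer 1977, Bansal et al. 2020), and Pinelis (1994) applies $\cosh$ to the norm of a martingale.
- Contracting recursions for exponential moments appear in Hajek (1982) and Peres et al. (2015).
- Our correction term is an instance of the perturbed Lyapunov function method (Kushner 1984, Buche and Kushner 2004).

We also keep three ideas from Gupta's arguments. They are to examine the last failed match, to split a mass $\delta$ off the arrival distribution (which goes back to Csirik et al.), and to use long runs of one type for the lower bound.

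**Summary of Contributions:**

- We replace the three auxiliary policies, the amortization account, the convex-order coupling and the random walk estimates by one drift calculation (Proposition 1) and some linear algebra. The only external tools are linear programming duality, Taylor's theorem and Jensen's inequality.
- We bound the expected imbalance by $O(n^2(\tau+1)/\delta)$, where $\tau$ is the smoothing window. The original analysis gives $O(n^2\tau^4/\delta)$.
- In the lower bound, we replace a second moment calculation by the observation that certain events are disjoint.

**Notation:** We write $[t]=\{1,\dots,t\}$ and $x^+=\max\{x,0\}$. Coordinate vectors are denoted $e_i$, the Euclidean norm $\|\cdot\|$, and the $\ell_1$ norm $|\cdot|_1$. For a distribution $\lambda$ on $[n]$, the ball $\mathcal B_\epsilon(\lambda)$ is the set of distributions $\mu$ with $\frac12|\mu-\lambda|_1\le\epsilon$. Superscripts $s,t,T$ are time indices.

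**Outline:** Sections 2 and 3 bound a greedy walk in Euclidean space. Section 4 states the matching model and the theorems, and Section 5 shows that the algorithm is such a walk. Section 6 deduces the theorems from three short lemmas, which are proved in the Appendix.

## 2. Prelude - A greedy walk with *i.i.d.* arrivals

For each $i\in[n]$, let $V_i$ be a finite nonempty set of vectors of norm at most 1 in a Euclidean space. Types $I^1,\dots,I^T\in[n]$ arrive in sequence. The *greedy walk* starts at $z^0=0$, and $z^t$ is a point of smallest norm in $z^{t-1}+V_{I^t}$. The types and the walk are adapted to a filtration $\{\mathcal F^t\}$, and we set $\lambda_i^t=\mathbb P(I^t=i\mid\mathcal F^{t-1})$.

Fix $0<\eta\le1/2$ and define

$$
h_i(z)=\min_{v\in V_i}\langle z,v\rangle,\qquad F(z)=\cosh(\eta\|z\|),\qquad F^t=F(z^t),\qquad g_i^t=h_i(\nabla F(z^t)).
$$

Thus $g_i^t$ is the first-order cost of a type $i$ arrival in state $z^t$.

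**Lemma 1.** *On every sample path, for all $i$ and $t$:*

*(a)* $|g_i^t|\le\eta F^t$ *and* $|g_i^t-g_i^{t-1}|\le2\eta^2F^{t-1}$.

*(b)* $F^t-F^{t-1}\le g_{I^t}^{t-1}+\eta^2F^{t-1}$.

*(c) If $\gamma>0$ and $\mu\cdot h(z^t)\le-\gamma\|z^t\|$, then $\mu\cdot g^t\le-\gamma\eta(F^t-1)$.*

*Proof.* The function $F$ is smooth, being a power series in $\|z\|^2$. Put $x=\eta\|z\|$. The gradient of $F$ is a nonnegative multiple of $z$, and its norm $\eta\sinh x$ lies between $\eta(F-1)$ and $\eta F$. The Hessian has radial eigenvalue $\eta^2\cosh x$ and tangential eigenvalue $\eta^2(\sinh x)/x$, so its operator norm is at most $\eta^2F$. On the unit ball around $z^{t-1}$ we have $F\le e^\eta F^{t-1}\le2F^{t-1}$, so there the Hessian has norm at most $2\eta^2F^{t-1}$.

Each $h_i$ is 1-Lipschitz and vanishes at 0, which gives (a). Each $h_i$ is positively homogeneous, so the hypothesis of (c) gives $\mu\cdot g^t\le-\gamma\|\nabla F(z^t)\|$, and (c) follows. Finally, greediness and Taylor's theorem give, for every $v\in V_{I^t}$,

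$$
F^t\le F(z^{t-1}+v)\le F^{t-1}+\langle\nabla F(z^{t-1}),v\rangle+\eta^2F^{t-1}.
$$

Minimizing over $v$ proves (b). ∎

To see how the lemma is used, suppose that the arrivals are *i.i.d.* with a law $\mu$ that always satisfies the hypothesis of (c), for some $\gamma\le1$. With $\eta=\gamma/2$, parts (b) and (c) give

$$
\mathbb EF^t\le(1-\eta^2)\,\mathbb EF^{t-1}+2\eta^2.
$$

Hence $\mathbb EF^t\le2$ for all $t$.

## 3. Intermezzo - Correcting for Non-stationary Arrivals

In general the restoring drift holds only for surrogate distributions $\hat\lambda^t$, whose partial sums stay close to those of $\lambda^t$. Define the cumulative difference

$$
b^t=\sum_{s=1}^t(\hat\lambda^s-\lambda^s),\qquad b^0=0.
$$

We add the first-order cost of this difference to the potential.

**Proposition 1.** *Let $0<\gamma\le1$ and $\tau\ge0$. Suppose that almost surely, for all $t\in[T]$,*

$$
\hat\lambda^t\cdot h(z^{t-1})\le-\gamma\|z^{t-1}\|\qquad\text{and}\qquad|b^t|_1\le2\tau.\tag{1}
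$$

*Then for every fixed nonempty set $S\subseteq[T]$,*

$$
\mathbb E\max_{s\in S}\|z^s\|\le\frac{8\tau+2}{\gamma}\,\big(2+\ln|S|\big).
$$

*Proof.* Take $\eta=\gamma/(8\tau+2)$ and set

$$
W^t=F^t+b^t\cdot g^t.
$$

By Lemma 1(a), $|b^t\cdot g^t|\le2\tau\eta F^t\le F^t/4$. Therefore

$$
\tfrac34F^t\le W^t\le\tfrac54F^t.\tag{2}
$$

The three parts of Lemma 1, together with (1), give

$$
\begin{aligned}
W^t-W^{t-1}&=(F^t-F^{t-1})+(\hat\lambda^t-\lambda^t)\cdot g^{t-1}+b^t\cdot(g^t-g^{t-1})\\
&\le\big(g_{I^t}^{t-1}-\lambda^t\cdot g^{t-1}\big)-\gamma\eta(F^{t-1}-1)+(1+4\tau)\eta^2F^{t-1}\\
&=\big(g_{I^t}^{t-1}-\lambda^t\cdot g^{t-1}\big)-\tfrac12\gamma\eta F^{t-1}+\gamma\eta.
\end{aligned}
$$

All these variables are bounded, since $\|z^t\|\le t$. The term $g_{I^t}^{t-1}-\lambda^t\cdot g^{t-1}$ has mean zero, because $g^{t-1}$ is $\mathcal F^{t-1}$-measurable. Taking expectations and using (2),

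$$
\mathbb EW^t\le\big(1-\tfrac25\gamma\eta\big)\,\mathbb EW^{t-1}+\gamma\eta.
$$

Since $W^0=1$, induction gives $\mathbb EW^t\le5/2$. By (2) again, $\mathbb Ee^{\eta\|z^t\|}\le2\,\mathbb EF^t\le20/3<e^2$. Jensen's inequality now yields

$$
\exp\Big(\eta\,\mathbb E\max_{s\in S}\|z^s\|\Big)\le\sum_{s\in S}\mathbb Ee^{\eta\|z^s\|}\le e^2|S|.
$$

Taking logarithms completes the proof. ∎

## 4. Main act - Model and Results

We use the model of Gupta (2024).

**Resource types and matching configurations:** Each type in $[n]$ is offline, online-queueable or online-nonqueueable. We take $n\ge2$, since with one type the algorithm has no regret. Each configuration in the finite set $\mathcal M$ is a nonempty set of types, at most one of which is nonqueueable. Every type has a singleton configuration of reward 0, which represents discarding. We call a configuration *mixed* if it contains both an online-queueable and an online-nonqueueable type.

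**Arrival process:** One unit, of type $I^t$, arrives at each time $t\in[T]$. Its conditional law $\lambda^t$ given the past may depend on that past. Let $A_i^t$ count the type $i$ arrivals up to time $t$. Offline units also appear in this sequence, but only for accounting. The initial stock of an offline type $i$ is a constant, equal to $A_i^T$ almost surely, and all of it may be used at any time.

**(Smoothed) General Position Gap assumption:** There are a fixed set $\mathcal M_+\subseteq\mathcal M$, a possibly random distribution $\bar\lambda$, constants $0<\delta\le\epsilon_0$ and an integer $\tau\ge0$ for which the following hold almost surely.

**Assumption 1** ($\mathsf{GPG}_{\epsilon_0}$). *The set $\mathcal M_+$ is the support of an optimal basic feasible solution of $\mathsf{SPP}(\bar\lambda)$. For every $\mu\in\mathcal B_{\epsilon_0}(\bar\lambda)$, it is also the support of an optimal solution of $\mathsf{SPP}(\mu)$.*

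**Assumption 2** (Smoothed $\mathsf{GPG}_{\delta,\tau}$). *There are predictable distributions $\hat\lambda^t\in\mathcal B_{\epsilon_0-\delta}(\bar\lambda)$, $t\in[T]$, such that componentwise*

$$
\sum_{s=1}^{t-2\tau}\hat\lambda^s\le\sum_{s=\tau+1}^t\lambda^s\le\sum_{s=1}^t\hat\lambda^s\qquad(\tau<t\le T).
$$

Assumption 1 has two immediate consequences. First, $|\mathcal M_+|\le n$. Second, all distributions in $\mathcal B_{\epsilon_0}(\bar\lambda)$ have the same support, namely the union of the configurations in $\mathcal M_+$. The ball contains a distribution of full support, so all its members have full support, and every type belongs to some $m\in\mathcal M_+$.

**Main Result:** Let $X_m^t$ count the matches of configuration $m$ completed by time $t$. Put

$$
\mathsf{Reg}^t=\mathsf{OPT}(A^t)-\sum_mr_mX_m^t,\qquad r_{\max}=\max_{m\in\mathcal M_+}r_m.
$$

**Theorem 1.** *Let $\kappa=r_{\max}\,n^3(n+1)(8\tau+2)$. Under Assumptions 1 and 2, the Sum-of-Squares algorithm satisfies the following for every $t\in[T]$.*

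- *If $\mathcal M_+$ contains no mixed configuration, then $\mathbb E\,\mathsf{Reg}^t\le2\kappa/\delta$.*
- *Otherwise, $\mathbb E\,\mathsf{Reg}^t\le\kappa(2+\ln t)/\delta$.*

This is Gupta's main theorem with $\kappa_1(n,\tau)=2\kappa$ and $\kappa_2(n,\tau)=4\kappa$, since $2+\ln t\le4\ln t$ for $t\ge2$. (At $t=1$, the factor $\log t$ in the original statement must be read as a positive constant. The scale factor $r_{\max}$ is implicit there.)

The logarithm cannot be removed.

**Theorem 2.** *There is an instance with i.i.d. arrivals and mixed configurations, satisfying Assumptions 1 and 2, such that for every $T\ge100$ and every online algorithm,*

$$
\max_{t\in[T]}\mathbb E\,\mathsf{Reg}^t\ge\tfrac12\lfloor\log_{100}T\rfloor-\tfrac52.
$$

## 5. Sum-of-Squares Algorithm

In the description and analysis of the algorithm, $m$ and $m'$ range over $\mathcal M_+$ unless stated otherwise.

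**Virtual/true matches and the potential:** For $i\in m$, let $Y_{im}^t$ count the type $i$ units committed to $m$ by time $t$. Besides the true match counts $X_m^t$, the algorithm keeps virtual match counts $\mathscr X_m^t$ and virtual queues $\mathscr Q_{im}^t=Y_{im}^t-\mathscr X_m^t$. All counts start at zero. Fix a cyclic order on each $m$, and let $p_m(i)$ be the predecessor of $i$. The potential is

$$
\Phi=\sum_m\sum_{i\in m}\big(\mathscr Q_{im}-\mathscr Q_{p_m(i)m}\big)^2.
$$

At time $t$ the algorithm takes three steps.

1. It commits the arrival to a configuration $m\ni I^t$ that minimizes the resulting $\Phi$. Ties are broken by any non-anticipating rule.
2. It records a virtual match of $m$ if $I^t$ is nonqueueable, or if $m$ has no nonqueueable type and all its virtual queues are now positive.
3. If it recorded a virtual match, it also performs a true match of $m$, unless the match *fails* for one of two reasons:
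   - **(F1)** some offline $i\in m$ is out of stock, that is, $\sum_{m'\ni i}X_{m'}^{t-1}\ge A_i^T$;
   - **(F2)** some online $i\in m$ has no committed unit left, that is, $X_m^{t-1}\ge Y_{im}^t$.

By induction on $t$, step 2 maintains

$$
\mathscr X_m^t=\begin{cases}Y_{jm}^t&\text{if $m$ contains a nonqueueable type $j$,}\\ \min_{i\in m}Y_{im}^t&\text{otherwise.}\end{cases}\tag{3}
$$

**The algorithm as a greedy walk:** On vectors indexed by the pairs $(i,m)$ with $i\in m$, define the linear map

$$
(Dy)_{im}=\tfrac12\big(y_{im}-y_{p_m(i)m}\big).
$$

It vanishes on vectors that are constant within each configuration. Put $z^t=DY^t$ and $v_{im}=De_{im}$. Then

$$
\|v_{im}\|\le1,\qquad\sum_{i\in m}v_{im}=0.\tag{4}
$$

Virtual matches cancel in the differences that define $\Phi$, so the potential at time $t$ equals $4\|z^t\|^2$. Hence $z^t$ is the greedy walk of Section 2, with $V_i=\{v_{im}:m\ni i\}$.

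Define the spreads $\rho_m^t=\max_{i\in m}Y_{im}^t-\min_{i\in m}Y_{im}^t$ and $\rho^t=\sum_m\rho_m^t$. A tour of the cycle $m$ passes from the minimum to the maximum and back, so $\rho_m^t\le\sum_{i\in m}|z_{im}^t|$. Since $z^t$ has at most $n^2$ coordinates,

$$
\rho^t\le|z^t|_1\le n\|z^t\|.\tag{5}
$$

## 6. Regret Analysis

### 6.1. Regret upper bound for the Sum-of-Squares algorithm

**Step 1 (Bounding regret by imbalance):** Let $S_t=[t]$ if $\mathcal M_+$ contains a mixed configuration, and $S_t=\{t\}$ otherwise. The two cases of Theorem 1 differ only in this choice.

**Lemma 2.** *Almost surely, $\mathsf{Reg}^t\le r_{\max}\,n(n+1)\max_{s\in S_t}\|z^s\|$.*

**Step 2 (Turning the gap into drift):** The next lemma supplies the first condition in (1).

**Lemma 3.** *We have $\delta<1$. Almost surely, for every $\mu\in\mathcal B_{\epsilon_0-\delta}(\bar\lambda)$ and every $t\ge0$,*

$$
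\mu\cdot h(z^t)\le-\frac{\delta}{n^2}\|z^t\|.
$$

**Step 3 (Bounding the imbalance):** It remains to check the second condition in (1) and apply Proposition 1.

*Proof of Theorem 1.* For $t\le\tau$ we have $|b^t|_1\le2t\le2\tau$. For $t>\tau$, write

$$
b^t=\Big(\sum_{s=1}^t\hat\lambda^s-\sum_{s=\tau+1}^t\lambda^s\Big)-\sum_{s=1}^\tau\lambda^s.
$$

By Assumption 2 this is a difference of two nonnegative vectors, each with coordinate sum $\tau$. So again $|b^t|_1\le2\tau$.

By Lemma 3, Proposition 1 therefore applies with $\gamma=\delta/n^2$. Combining it with Lemma 2 gives

$$
\mathbb E\,\mathsf{Reg}^t\le r_{\max}\,n(n+1)\cdot\frac{n^2(8\tau+2)}{\delta}\big(2+\ln|S_t|\big)=\frac\kappa\delta\big(2+\ln|S_t|\big).
$$

Since $|S_t|$ is 1 in the first case and $t$ in the second, both bounds follow. ∎

### 6.2. Regret lower bound

We use Gupta's three-type network with convenient numbers. Type 1 is queueable, and types 2 and 3 are nonqueueable. Arrivals are *i.i.d.* with law $(2/5,1/5,2/5)$. Apart from the discarding singletons, the configurations are $\{1,2\}$ with reward 2 and $\{1,3\}$ with reward 1. The planning problem gives priority to $\{1,2\}$, so

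$$
\begin{aligned}
\mathsf{OPT}(a)&=\min\{a_1,a_2\}+\min\{a_1,a_2+a_3\}\\
&=a_1+a_2-(a_2-a_1)^+-(a_1-a_2-a_3)^+.
\end{aligned}\tag{6}
$$

Near the arrival law, the optimal solution has support $\{1,2\},\{1,3\},\{3\}$. Hence both assumptions hold, with $\tau=0$.

Let $U^t$ count the units of types 1 and 2 that have arrived by time $t$ and have not been used in a match of positive reward.

**Lemma 4.** *Let $k\ge1$ be an integer with $100^k\le T$. Every online algorithm has $\mathbb EU^t\ge k/2$ for some $t\in[T]$.*

*Proof of Theorem 2.* Each match of positive reward earns 1 for every unit of type 1 or 2 that it uses. The reward collected by time $t$ is therefore $A_1^t+A_2^t-U^t$. By (6),

$$
\mathsf{Reg}^t=U^t-(A_2^t-A_1^t)^+-(A_1^t-A_2^t-A_3^t)^+.
$$

Each of the two variables in parentheses has mean $-t/5$ and variance at most $t$. Apply the inequality $x^+\le(x+c)^2/(4c)$ with $c=t/5$. It shows that each positive part has mean at most $5/4$. Thus $\mathbb E\,\mathsf{Reg}^t\ge\mathbb EU^t-5/2$, and Lemma 4 with $k=\lfloor\log_{100}T\rfloor$ finishes the proof. ∎

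## 7. Concluding Remarks

The proof uses neither the predictability of $\hat\lambda^t$ nor the left inequality in Assumption 2. It needs only that the partial sums of $\lambda^t$ stay within $\ell_1$ distance $2\tau$ of those of some sequence in $\mathcal B_{\epsilon_0-\delta}(\bar\lambda)$.

The proof also isolates the source of the logarithm. Losses from exhausted offline stock are bounded by the present imbalance. Losses in a mixed configuration are bounded by the largest imbalance so far. A single exponential moment controls both. We have not tried to optimize the power of $n$.

## Appendix A. Proofs

### A.1. Proof of Lemma 2

Let $\alpha$ be an optimal dual solution of $\mathsf{SPP}(\bar\lambda)$. Then $\sum_{i\in m}\alpha_i\ge r_m$ for all $m\in\mathcal M$, with equality on $\mathcal M_+$ by complementary slackness. The discarding singletons force $\alpha\ge0$, so $r_m\ge0$ on $\mathcal M_+$. By weak duality and (3),

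$$
\mathsf{OPT}(A^t)\le\alpha\cdot A^t=\sum_m\sum_{i\in m}\alpha_iY_{im}^t\le\sum_mr_m\big(\mathscr X_m^t+\rho_m^t\big).
$$

Let $L_m^t=\mathscr X_m^t-X_m^t\ge0$ be the number of failed matches of $m$. Then

$$
\mathsf{Reg}^t\le r_{\max}\Big(\rho^t+\sum_mL_m^t\Big).
$$

By (5) and $|\mathcal M_+|\le n$, it suffices to prove $L_m^t\le\max_{s\in S_t}\rho^s$ for each $m$. Suppose that $L_m^t>0$, and let $s\le t$ be the time of the last failure of $m$.

**Case (F1).** The offline type $i\in m$ is still out of stock at time $t$, so

$$
\sum_{m'\ni i}X_{m'}^t\ge A_i^T\ge A_i^t=\sum_{m'\ni i}Y_{im'}^t.
$$

Therefore, using (3) in the last step,

$$
L_m^t\le\sum_{m'\ni i}L_{m'}^t\le\sum_{m'\ni i}\big(\mathscr X_{m'}^t-Y_{im'}^t\big)\le\rho^t.
$$

**Case (F2).** The online type $i\in m$ satisfies $X_m^s\ge Y_{im}^s$, so

$$
0<L_m^t=L_m^s\le\mathscr X_m^s-Y_{im}^s\le\rho^s.
$$

By (3), $\mathscr X_m^s>Y_{im}^s$ is possible only if $m$ contains a nonqueueable type other than $i$. Then $i$ is queueable and $m$ is mixed, so $s\in S_t$. ∎

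### A.2. Proof of Lemma 3

Drop the time index and write $h=h(z)$. Fix a type $i$. We have $\mu_i>\delta$, since otherwise moving the mass at $i$ to another type would give a member of $\mathcal B_{\epsilon_0}(\bar\lambda)$ without full support. In particular $\delta<1$, and

$$
\mu=\delta e_i+(1-\delta)\nu
$$

for a distribution $\nu$. Since $\mu-\nu=\delta(e_i-\nu)$, we have $\nu\in\mathcal B_{\epsilon_0}(\bar\lambda)$. Assumption 1 then gives $\nu=\sum_mx_mM_m$ with $x\ge0$. By (4),

$$
\nu\cdot h=\sum_mx_m\sum_{j\in m}h_j\le\sum_mx_m\Big\langle z,\sum_{j\in m}v_{jm}\Big\rangle=0.
$$

Consequently, for every pair $(i,m)$ with $i\in m$,

$$
\mu\cdot h\le\delta h_i\le\delta\langle z,v_{im}\rangle.\tag{7}
$$

Let $u_{im}=\max_{j\in m}Y_{jm}-Y_{im}\ge0$ count the units needed to level each configuration. Then $D(Y+u)=0$, that is, $\sum_{i,m}u_{im}v_{im}=-z$. Multiplying (7) by $u_{im}$ and summing gives

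$$
|u|_1\,(\mu\cdot h)\le-\delta\|z\|^2.
$$

If $z\ne0$, then $0<|u|_1\le n\rho\le n^2\|z\|$ by (5), and the claim follows. If $z=0$, both sides of the claim vanish. ∎

### A.3. Proof of Lemma 4

Let $J=2\cdot25^k$ and $t_j=2kj$, so that $t_J=4k\cdot25^k\le100^k\le T$. For $0\le j<J$, let $H_j$ be the event that $U^{t_j}<k$ and that the next $2k$ arrivals all have type 2.

On $H_j$, fewer than $k$ units of type 1 are available for these $2k$ arrivals. More than $k$ of the arrivals are therefore lost, and $U^t>k$ for all $t\ge t_{j+1}$. Hence the events $H_j$ are disjoint. Future arrivals are independent of $U^{t_j}$, so

$$
1\ge\sum_{j<J}\mathbb P(H_j)=25^{-k}\sum_{j<J}\mathbb P(U^{t_j}<k).
$$

Some $j$ thus has $\mathbb P(U^{t_j}<k)\le1/2$, and $j\ne0$ because $U^0=0$. For this $j$ we have $\mathbb EU^{t_j}\ge k/2$. ∎
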